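\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{On Hamiltonian paths that pairwise create a given odd cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(n,k)$ be the largest number of Hamiltonian paths of $K_n$ such that the union of any two contains a cycle of length $k$. For odd $k$ this is at most the number of balanced bipartitions of the vertex set. Kov\'acs and Solt\'esz proved that equality holds for $k=3$, and that the bound has the right exponential order for $k=2^\ell+1$. We prove that equality holds for every sufficiently large odd $k$ and every $n\ge k^6$.
\end{abstract}
\maketitle

\section{Introduction}

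Starting with the work of K\"orner and Malvenuto \cite{km}, many papers have studied families of permutations or Hamiltonian paths in which any two members differ in a prescribed local way. Let $H(n,k)$ be the largest size of a family of Hamiltonian paths of $K_n$ in which every pairwise union contains a cycle of length $k$. A bipartition is \emph{balanced} if the sizes of its classes differ by at most one. Let $b(n)$ be the number of balanced bipartitions of $[n]$, so that $b(2m+1)=b(2m+2)=\binom{2m+1}{m}$. Every Hamiltonian path has such a bipartition, and two paths with the same one have a bipartite union. This gives the following bound of K\"orner, Messuti and Simonyi.

\begin{prop}[\cite{kms}]\label{upper}
If $k$ is odd, then $H(n,k)\le b(n)$.
\end{prop}

They asked whether equality holds for triangles. Kov\'acs and Solt\'esz answered this question, and then turned to longer cycles.

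\begin{thm}[\cite{triangle,neighbor}]
We have $H(n,3)=b(n)$. For every fixed positive integer $\ell$ we have $H(n,2^\ell+1)=2^{n-o(n)}$.
\end{thm}

The second statement comes from a construction of $k$-neighbor separated permutations. Determining $H(n,k)$ for fixed $k$ is raised in \cite{neighbor} as the natural extension of the triangle problem. For even $k$ the growth is superexponential, see \cite{cfk,soltesz,hs,bt}. We solve the problem exactly, for large $n$, for all but finitely many odd $k$.

\begin{thm}\label{main}
There is a constant $k_0$ such that $H(n,k)=b(n)$ for every odd $k\ge k_0$ and every $n\ge k^6$.
\end{thm}

We have to construct a path for every balanced bipartition, however atypical. We divide the vertices into blocks whose size is proportional to $k$. A decision tree arranges the blocks so that their surpluses of one color cancel locally. Inside a block we use a random order that depends on the coloring of the block. For two different bipartitions, the union of the paths then has an odd cycle near some block, and we use an addition theorem to make its length exactly $k$. Merging components of equal size in two ways is an idea of \cite{triangle,neighbor}. Here it has to be extended to components with arbitrary surpluses.

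Section \ref{sec:order} contains the decision tree, and Section \ref{sec:con} the construction of the paths. In Section \ref{sec:random} we choose the orders inside the blocks. In Section \ref{sec:cycle} we find the cycles and complete the proof. We close with some questions.

\section{Ordering the blocks}\label{sec:order}

Suppose that $N$ items have known weights $w_i\in\{0,1/Q,\dots,1\}$ and unknown signs $s_i=\pm1$. The answer to the \emph{question} $ij$ is $s_is_j$.

\begin{lem}\label{order}
There is an absolute constant $C\geq 1$ with the following property. If $N\ge Q^5$, there is an adaptive strategy whose questions form a Hamiltonian path on the items, and such that whenever $|\sum s_iw_i|\le1$, the items can be listed so that
\begin{enumerate}
\item the two items of any question are at most $C$ places apart, and
\item $|\sum s_iw_i|\le C$ on every initial segment of the list.
\end{enumerate}
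\end{lem}

\begin{proof}
The components formed by the questions asked so far will be paths, which we call \emph{chains}. We \emph{join} two chains by asking about an end of each. The \emph{length} of a chain is its number of items. Its \emph{weight} is $|\sum s_iw_i|$ over the chain, which is known to us. Let $W$ be the current total weight of the chains. It never increases. The partial sums along the chains of Step 1 are $O(1)$, so if $W<100$ at any time in that step, we join all the chains and list the items along the resulting path.

\medskip\noindent{\bf Step 1: heavy chains.}
Call a chain \emph{pure} if its items have the same weight and the same sign. As long as possible, join two pure chains that have the same length, at most $N/W$, and the same weight, lying in $(0,1)$. The result is pure or has weight zero. Call a chain \emph{heavy} if its weight is at least $1/4$. At the end there are fewer than $W$ chains longer than $N/W$, and at most $Q^2$ other chains of weight in $(0,1/4)$. If $W\ge Q^2$, the heavy chains therefore have total weight at least $W/2$.

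If $W<Q^2$, the chains of positive weight contain at most $Q^3\le N/W$ items. We join them one after another, and start a new chain whenever the current one becomes heavy. In both cases we now have chains of weight at most $3$ and length at most $2\Lambda$, where $\Lambda=N/W$, and at least $W/6$ of them are heavy. We keep these values of $W$ and $\Lambda$ fixed.

\medskip\noindent{\bf Step 2: units.}
Put aside $m=\lfloor W/16\rfloor$ heavy chains, and distribute the others into $m$ bundles. Those whose length is at least $\Lambda/4$ times their weight have total length at least $N/2$. Distribute them greedily so as to equalize the lengths. Distribute the rest greedily so as to equalize their weights. Every bundle has total length $\Theta(\Lambda)$ and total weight $O(1)$.

Give each bundle one of the heavy chains, and process the bundles in turn. Join the chains of the bundle, together with the heavy chain passed on by the previous bundle, if there is one. If the result has weight less than $1/8$, join the bundle's own heavy chain to it. Otherwise pass this chain on. We obtain $m$ \emph{units}, each with length $\Theta(\Lambda)$, weight between $1/8$ and $O(1)$, and partial sums $O(1)$. One heavy chain may be left over. We join it to the end of the final path. The \emph{sign} of a unit is the sign of its sum.

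\medskip\noindent{\bf Step 3: rods.}
A \emph{rod} of size $2^j$ is a chain of $2^j$ units with the same sign. For $j=0,1,\dots$, sort the rods of size $2^j$ by weight and join them in consecutive pairs. Pairs with equal signs become rods of size $2^{j+1}$. The other pairs, and the unpaired rod if there is one, retire. The differences of consecutive weights telescope, so the chains retiring in round $j$ have total weight $O(2^j)$. Finally join all the retired chains in the order of the rounds.

The resulting path is a sequence of rods of nondecreasing sizes. An initial segment ending in a rod of size $\ell$ has signed sum $O(\ell)$. The signed sum of all the units is at most $4$ in absolute value.

\medskip\noindent{\bf Step 4: listing the units.}
At each step we list a positive unit if the sum listed so far is nonpositive, and a negative unit otherwise. Thus the sum stays bounded, and the required sign changes every $O(1)$ steps. If no unit of the required sign remains, only $O(1)$ units remain, and we list them arbitrarily.

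The rightmost listed unit on the path is the \emph{front}. A \emph{gap} is a maximal interval of unlisted units to its left. If no gap has the required sign, list the first unit of that sign beyond the front. This rule ensures that at any time all the units in gaps have the same sign. If the gaps do have the required sign, list an end of a gap. In such steps we alternate between the right end of the oldest gap, and the end that has had a listed neighbor for the longest time.

There are only $O(1)$ gaps at any time. Indeed, suppose that the oldest gap was created when the front moved into a rod of size $\ell$. At that moment the gaps contained $O(\ell)$ units, so this gap disappears within $O(\ell)$ steps. While it exists, the front must go through a whole rod of size at least $\ell$, unit by unit, before each new gap is created. It follows that the neighbors of a listed unit are listed within $O(1)$ further steps.

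To list the items, give those of each unit equally spaced real coordinates, running from the rank of the unit to the rank of the next unit on the path. For the last unit and the leftover chain continue with spacing $1/\Lambda$. All spacings are $\Theta(1/\Lambda)$, and each unit stays within $O(1)$ of its rank. Sorting by coordinate gives both (1) and (2).
\end{proof}

\section{The construction}\label{sec:con}

We fix constants
\[1\gg\alpha\gg\eta\gg\delta\gg\kappa\gg\gamma\gg1/M\gg\varepsilon\gg1/R,\]
each sufficiently small in terms of the earlier ones. Put $D=1/\kappa$ and $T=\lceil C/\varepsilon\rceil$. Here $M$ is an integer and $R$ is a multiple of $4T$. Let $k$ be odd and large in terms of $R$, and put
\[B=\lceil k/(\gamma T)\rceil,\qquad L=TB/R.\]
Thus $B+1\le k$ and $k=(1+o(1))\gamma RL$, where $o(1)$ refers to $k\to\infty$. Implied constants are absolute unless they have a subscript.

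Partition $[n]$ into $N$ \emph{blocks} of size $B$ or $B+1$, and number the vertices of each block from $1$. The difference between the two sizes will not affect any estimate. As $n\ge k^6$, we have $N\ge(B+1)^5$.

Represent a balanced bipartition by a coloring $\sigma:[n]\to\mathbb Z_2$ with $\lceil n/2\rceil$ vertices of color $0$. It splits every block into two \emph{classes}. The weight of a block is the absolute difference of their sizes divided by $B+1$. Its sign records the color of the larger class, or of the first vertex in case of a tie. Apply Lemma \ref{order} to list the blocks.

The \emph{state} of a block consists of its coloring and the sequence of answers to the at most two questions that involve it. For every possible state we fix, in Section \ref{sec:random}, an order of each of its two classes. All blocks in that state use these orders.

\medskip\noindent{\bf The path.}
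A class is \emph{large} if it has at least $\varepsilon B$ vertices, and \emph{small} otherwise. Cut the order of a large class evenly into $R$ \emph{runs}, and that of a small class evenly into $R/2$ runs, which may be empty. For the $i$-th block of the list put $q_i=\min(\max(i,T),N-T+1)$. Its \emph{window} consists of the $R$ integer times following $q_iR/T$. Schedule the runs of a large class at these times, and those of a small class in the middle half of the window. For each color, concatenate all the runs of that color in order of time, breaking ties by the list. Our Hamiltonian path takes its vertices alternately from these two sequences.

\medskip
The \emph{span} of a block is the shortest subpath containing it. Its \emph{geometry} consists of the sizes of its classes and the positions of its runs in the span. There are $B^{O(R)}$ geometries, and they do not depend on the orders that we choose. Divide the span evenly into $M$ \emph{cells}. Also divide it into \emph{fine cells} of length $\Theta(L/\eta)$.

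\begin{claim}\label{geometry}
Every block $\beta$ has the following properties.
\begin{enumerate}
\item Its span has length $\Theta(TB)$ and meets $O(T)$ blocks. A subpath of the span of length $\ell$ contains $O(\ell/T+B/R)$ vertices of any one block, and at least $\Omega(\ell/T)-O(\varepsilon B)$ vertices of $\beta$.
\item In a large class, consecutive runs are at distance $O(L)$, and nonconsecutive runs are at distance $\Omega(L)$. Every cell contains a $\Theta(1/M)$ fraction of each large class. The two end cells do not meet a small class.
\item Suppose that both classes are large. Their fractions in any cell differ by $O(\varepsilon)$. If $\nu_c(F)$ is the fraction of the runs of color $c$ that start in the fine cell $F$, then $\sum_F\max_c\nu_c(F)\le1+O(\eta)$.
\item If $\beta\beta'$ is a question, then all but $O(\varepsilon B)$ vertices of $\beta'$ lie in the span of $\beta$.
\end{enumerate}
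\end{claim}

\begin{proof}
The blocks whose windows contain the time $t$ form an interval of the list. Its size $a(t)$ lies between $T$ and $2T$. Apart from two jumps, $a(t)$ changes by at most one every $R/T$ time steps. By Lemma \ref{order}(2), the runs of either color at time $t$ occupy a subpath of length $(1+O(\varepsilon))a(t)B/R=\Theta(L)$.

At a given time, the elapsed fraction of the $i$-th window is monotone in $i$. By partial summation, the numbers of vertices of the two colors scheduled so far differ by $O(CB+\varepsilon TB)=O(\varepsilon TB)$. The second term accounts for the small classes. Thus the times at which the two colors reach any given position differ by $O(\varepsilon R)$. In particular, the corresponding values of $a$ agree up to a factor $1+O(\varepsilon)$, except near the jumps. Hence $\nu_0(F)=(1+O(\eta))\nu_1(F)$, except within distance $O(\varepsilon TB)$ of the jumps and of the ends of the span. These facts give (1)--(3). For (4), note that the two windows are shifted by at most $CR/T\le\varepsilon R$.
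\end{proof}

Now let $x$ and $y$ be the paths of two different bipartitions, with colorings $\sigma$ and $\tau$. There is a block $\beta$, with different states in $x$ and $y$, for which one of the following holds.
\begin{itemize}
\item[(I)] The function $\sigma+\tau$ is not constant on $\beta$.
\item[(II)] A question $\beta\beta'$ is asked for both bipartitions, and $\sigma+\tau$ takes different constant values on $\beta$ and $\beta'$.
\end{itemize}
Indeed, if (I) never holds, the weights agree. The questions connect all the blocks, so some answer must differ, and we take the first such question. Let $X$ and $Y$ be the spans of $\beta$ in $x$ and $y$. We will find a cycle of length $k$ in $X\cup Y$.

\section{Choosing the orders}\label{sec:random}

A \emph{chord} is a two-edge subpath of $x$ that goes from a vertex of a run of $\beta$ to the next vertex of that run. There are $B-O(R)$ chords, with distinct midpoints. Among any three chords two are disjoint. The ends of a chord lie in $Y$, but its midpoint may lie anywhere on $y$. A chord is \emph{aligned} if its midpoint is within distance $DL$ of one of its ends along $y$.

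From now on cells are cells of $Y$. An \emph{active run} is a run of $\beta$ in $y$ whose class has at least $\eta B$ vertices. For active runs $I$ and $J$, the \emph{link} $(I,J)$ is the set of chords from $I$ to $J$. A chord from the $i$-th vertex of $I$ to the $j$-th vertex of $J$ has \emph{value} $i-j$. Fix a prime $p$ between $2B/R$ and $4B/R$.

\begin{defi}
A link with $m$ chords has \emph{period} $r\ge2$ if at least $(1-\eta)m$ of them have the same value modulo $r$. It is \emph{regular} if
\begin{itemize}
\item $\delta B/R^2\le m\le B/(\delta R^2)$,
\item its values occupy at least $0.9m$ residues modulo $p$,
\item every arithmetic progression in $\mathbb Z_p$ with at most $\delta p$ terms contains the values of fewer than $m/4$ of its chords, and
\item it has no period greater than $1/\delta$.
\end{itemize}
A regular link is \emph{good} if it has no period $r\ge3$, and \emph{excellent} if it has no period at all.
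\end{defi}

For an active run $I$ and a fine cell $F$, the pair $(I,F)$ is \emph{mixed} if two active runs $J,J'$ of different colors start in $F$, the run $J$ ends before $J'$ starts, both $(I,J)$ and $(I,J')$ are regular, and at least one of them is good. We say that $I$ \emph{misses} a cell if fewer than $\eta|I|/M$ chords go from $I$ to this cell. Let $\mu(I)$ be the fraction of the cells missed by $I$.

\begin{lem}\label{random}
The orders can be chosen so that, whenever a block $\beta$ has different states in two of our paths, these paths can be named $x$ and $y$ so that the following hold.
\begin{itemize}
\item[(a)] At most $\varepsilon B$ chords are aligned.
\item[(b)] Either there are at least $\eta^3\delta R^2$ mixed pairs, or else $\sum_I|I|\mu(I)\le\alpha B$ and at least $(1-2\alpha)B$ chords lie in excellent links.
\item[(c)] Let $U$ be a set of cells with $1\le|U|\le\sqrt\alpha M$. Suppose that, after adding a constant to $\tau$ on each cell outside $U$, every chord with no end in $U$ has ends of the same color. Then fewer than $|U|/1000$ cells of $U$ are joined to the cells outside $U$ by fewer than three chords.
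\item[(d)] There is no nonempty set $S\subset\beta$ in the end cells such that $\sigma+\tau$ is constant on $\beta\setminus S$, and $S$ meets each of the four ordered classes of $\beta$ in an initial segment together with a final segment.
\end{itemize}
\end{lem}

\begin{proof}
Choose all the orders independently and uniformly. For (b)--(d), fix the state of $\beta$ in $x$ and its orders. This determines the chords. The \emph{mass} of an event is the sum of its probabilities over all the other states that $\beta$ might have in $y$. We show that the failure of (b), (c) or (d) for some geometry has mass $o(1)$. The bounded number of possible answers in a state is immaterial. In (b) and (c) our bounds are exponentially small in $B$, so we can fix the geometry and any other data with polynomially many choices.

Let $B_0,B_1$ be the class sizes in this geometry. We call the positions reserved for $\beta$ \emph{slots}. Suppose that the slots of each color $c$ are divided into boundedly many \emph{types}, and put $\nu(t)=|t|/B_c$ for a type $t$ of color $c$. The mass of a given feasible assignment $v\mapsto t(v)$ of types to the vertices is at most a constant times
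\begin{equation}\label{mass}
\frac{\prod_t|t|!}{B_0!\,B_1!}\le B^{O_R(1)}\prod_{v\in\beta}\nu(t(v)),
\end{equation}
by Stirling's formula. We will sum this product vertex by vertex, following the runs of $x$. An unrestricted vertex contributes a factor of at most $2$.

\medskip\noindent{\bf Irregular links.}
The links that are too small contain at most $4\delta B$ chords. We claim that the other irregular links contain at most $\eta B$ chords, except for an event of exponentially small mass. Fix the set of links that are too large, which has at most $2\delta R$ members starting at each run. Also fix the progression or congruence witnessing each failure of the last two conditions of regularity.

For a fixed $\tau$, let the vertices choose slots of their own colors independently. Passing to this model costs a factor of at most $e^{B+1}$. Call a chord a \emph{hit} if it enters a specified link that is too large, has a value in the specified progression or congruence class, or repeats a residue modulo $p$ in a link with at most $B/(\delta R^2)$ earlier chords. Given the past, a hit has probability $O(\delta/\eta)$. If the claim fails, there are at least $\eta B/10$ hits. After summing over $\tau$, the mass is at most $e^{O(B)}O(\delta/\eta)^{\eta B/10}$, as required.

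\medskip\noindent{\bf Property (b).}
Suppose that the claim holds and that there are fewer than $\eta^3\delta R^2$ mixed pairs. Fix the classification of the links and the missed cells. For every regular link that is not excellent, fix a congruence witnessing a period, with $r\ge3$ if possible.

Call a chord \emph{ordinary} if it lies in a regular link $(I,J)$, satisfies the fixed congruence if there is one, does not end in a cell missed by $I$, and $(I,F)$ is not mixed, where $J$ starts in $F$. All but $O(\eta B)$ chords are ordinary. Choosing the exceptions, and allowing a factor $2$ for each of them and for the first vertex of each run, costs $e^{O(\sqrt\eta B)}$.

The type of a slot in an active run is the run together with the index modulo $\lfloor1/\delta\rfloor!$. An inactive class forms a single type. Multiply the product in \eqref{mass} by $4/3$ for every ordinary chord whose link is not excellent. Consider the factor contributed by the second vertex of an ordinary chord from $I$, and its part coming from the runs that start in $F$.

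If none of these runs has a good link from $I$, this part is at most $(4/9+o(1))(\nu_0(F)+\nu_1(F))$. If some run $J$ does, then all the regular links go to runs of the color of $J$, apart from $O(1)$ runs overlapping $J$. A link that is not excellent contributes at most $2/3+o(1)$ times the full share of its run. In either case the part is at most $\max_c\nu_c(F)+O(1/R)$, where only active classes are counted. Fine cells inside missed cells contribute nothing, apart from $O(M)$ at the boundaries. By Claim \ref{geometry}, the factor is at most $1+O(\eta)-\Omega(\mu(I))$. The run $I$ is visited exactly $|I|$ times, so the modified sum is at most
\[\exp\Big(O(\sqrt\eta B)-\Omega\Big(\sum_I|I|\mu(I)\Big)\Big).\]
If (b) fails, then $\sum|I|\mu(I)>\alpha B$, or we have inserted at least $\alpha B$ factors $4/3$. Both events have exponentially small mass.

\medskip\noindent{\bf Property (c).}
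Fix $U$ and the constants. Now the type of a slot is its color and its cell. Let $u=\Theta(|U|B/M)$ be the number of slots in $U$. If (c) fails, at least $\theta u$ chords have both ends in $U$, where $\theta>0$ is absolute. Thus the vertices in $U$ form at most $(1-\theta)u$ stretches along the runs of $x$. They can be chosen in at most $e^{O(u)}(B/u)^{(1-\theta)u}$ ways.

Each of them contributes $O(u/B)$, and its successor contributes at most $2$. For a chord with no end in $U$, the cell of its second vertex determines the color of that vertex. The contribution is then $1+O(\varepsilon M)$ by Claim \ref{geometry}(3). A small class, if present, can be chosen in advance and treated as a single type, at a cost of $e^{O(\sqrt\varepsilon B)}$. The mass is therefore at most
\[e^{O(\sqrt\varepsilon B)}\big(O(u/B)^\theta\cdot O(1)\big)^u.\]
This is exponentially small, since $\Omega(1/M)\le u/B\le O(\sqrt\alpha)$.

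\medskip\noindent{\bf Property (d).}
For $|S|=s$, the orders of $x$ leave at most $(s+1)^4$ choices of $S$, and then there are at most $2^{s+1}$ choices of $\tau$ on $\beta$. The set $S$ meets only large classes of $y$, each in a fraction $O(1/M)$. The probability that it consists of initial and final segments of these classes is at most $(s+1)^2\min(O(1/M),s/(\varepsilon B))^s$. Summing over $s\ge1$ gives $o(1)$.

\medskip\noindent{\bf Property (a).}
Fix a \emph{configuration}: the two states of each of the $O(T)$ blocks meeting $X$, and the positions of their runs that meet $X$ or come within $DL$ of $Y$. There are $e^{O(TB)}$ configurations. If (a) fails, there are a color $c$ and $\varepsilon B/4$ positions of this class of $\beta$ in $x$, each with a midpoint next to it, always on the same side, that is close to it in $y$. Fix these positions too.

Let $\pi$ be the order of this class, and condition on all the other orders. This determines the positions of the vertices of $\beta$ in $y$, because the two states differ. It also determines the midpoints, because they have color $1-c$ in $x$. To locate a midpoint in $y$ we need at most one entry of $\pi^{-1}$.

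Take a fixed position $i$ with $\pi(i)$ unexposed, locate its midpoint, and then expose $\pi(i)$. We can do this at least $\lfloor\varepsilon B/16\rfloor$ times while $\varepsilon B/8$ entries remain unexposed. Each time, the probability that the two vertices are close, or that the first exposure already reveals $\pi(i)$, is $O(D/(\varepsilon R))$. The sum of the failure probabilities over all configurations is thus at most
\[e^{O(TB)}O(D/(\varepsilon R))^{\lfloor\varepsilon B/16\rfloor}=o(1).\]

Finally we use the Lov\'asz Local Lemma in the following form \cite{mr}. Events determined by independent variables can all be avoided if, for each event, those sharing a variable with it, itself included, have total probability at most $1/4$. We have one variable for each state, namely its pair of orders. There is an event for each configuration, saying that (a) fails. There is also an event for each pair of states, saying that for \emph{both} assignments of the names $x,y$, one of (b)--(d) fails for some geometry. Each event involves $O(T)$ variables, and the events involving any one variable have total probability $o(1)$.
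\end{proof}

\section{Finding the cycle}\label{sec:cycle}

\subsection{Adjusting the length}

A \emph{node} is a pair $(I,I')$ of active runs such that $I$ ends before $I'$ starts, and the shortest subpath of $y$ containing both has length at most $DL$. This subpath is the \emph{zone} of the node. A node is \emph{plain} if its runs are nonconsecutive runs of the same class. A \emph{network} is a bipartite graph between plain \emph{source} nodes and arbitrary \emph{target} nodes. For every edge between a source $(I,I')$ and a target $(J,J')$, we require that the links $(I',J)$ and $(I,J')$ are regular and that at least one of them is good.

We will find plain nodes by the following \emph{pairing argument}. Suppose that there are $cR^2$ incidences between the active runs and at most $c'R$ other objects. Group the runs of each class into intervals of $g=\lceil20c'/c\rceil$ runs. The pairs of a group and an object with at most two incidences account for at most half of the incidences. Thus at least $cR^2/(2g)$ pairs have three incidences, and each gives a plain node whose runs are both incident to the object.

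\begin{claim}\label{clean}
Suppose that a network has at least $\kappa R^2$ edges, that at most an $\eta/4$ fraction of each link has been discarded, and that each node has at most two marked vertices outside its own zone. Then we can pass to a subnetwork with $\Omega_\kappa(R^2)$ edges, discarding less than an $\eta$ fraction of each link in total, whose zones are disjoint and contain none of its marked vertices and no midpoint of its remaining chords.
\end{claim}

\begin{proof}
Delete the $O_\kappa(R)$ edges whose two zones meet. By (a), only $O_\kappa(\varepsilon R^2)$ edges have a link of which more than an $\eta/4$ fraction is aligned. Delete these too, and discard the aligned chords. Keep each node independently with a small probability $\rho=\rho(\kappa)$.

Condition on keeping the two ends of an edge. With probability $1-O_\kappa(\rho)$, the other kept zones avoid their zones and marked vertices, and by Markov's inequality contain the midpoints of at most an $\eta/4$ fraction of either link. Retain the edges with this property, discard those chords, and delete the isolated nodes. The expected number of retained edges is $\Omega(\kappa\rho^2R^2)$.
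\end{proof}

We \emph{traverse} a path or cycle of such a subnetwork as follows. At each node we follow $y$ from its first run to its second run. Then we take a remaining chord, in either direction, to the first run of the next node. By Claim \ref{clean}, any choice of chords gives a path or a cycle in $X\cup Y$. A chord leaving at position $f$ of $y$ and arriving at position $e$ contributes $2+f-e$ to the length.

Fix a default chord in every link. By keeping a sixteenth of the edges, we may assume that the default contribution modulo $4$ depends only on whether we go from a source to a target or back. The network has $O_\kappa(R)$ nodes, so it has a subgraph of minimum degree $\Omega_\kappa(R)$. Take a node $w$ in this subgraph. The edges at its neighbors, with $w$ deleted, again contain a subgraph of minimum degree $\Omega_\kappa(R)$. This gives a path
\begin{equation}\label{track}
v_0,v_1,\dots,v_h,\qquad h=\Omega_\kappa(R),
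\end{equation}
which avoids $w$, and in which $v_j$ is adjacent to $w$ for every even $j$.

We need the following theorem of Lev.

\begin{thm}[\cite{lev}]\label{lev}
Let $A_1,\dots,A_t\subseteq[0,l]$ be sets of at least $q\ge3$ integers, none contained in an arithmetic progression with difference greater than $1$. If $t\ge2\lceil(l-1)/(q-2)\rceil$, then $A_1+\dots+A_t$ contains $t(q-1)$ consecutive integers.
\end{thm}

\begin{claim}\label{tune}
By varying the chords in the first $\lfloor\sqrt R\rfloor$ steps of \eqref{track}, we can change the length by every member of some arithmetic progression with difference $4$ and diameter at least $R^{1/4}L$. If all the links are excellent, the same holds with difference $2$.
\end{claim}

\begin{proof}
A step contributes a constant plus or minus twice the value of its chord. Let $S\subset\mathbb Z_p$ be the set of remaining values in a link that had $m$ chords. Then $|S|\ge0.8m\ge p/R^2$, and no progression with at most $\delta p$ terms contains half of $S$. Consequently,
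\[\Big|\sum_{z\in S}e^{2\pi i az/p}\Big|\le(1-\Omega(\delta^2))|S|\qquad(a\ne0).\]
Take $t=O_\delta(\log R)$ with $(1-\Omega(\delta^2))^{t-2}R^2<1$. By Fourier inversion and Parseval's identity, any signed sum of $t$ such sets is all of $\mathbb Z_p$.

Divide the steps into groups of $t$ consecutive ones. We get at least $R^{1/3}$ groups. The integer sumset of a group has at least $p$ elements and diameter at most $2pt$. Since the group includes a good link, the differences in this sumset have greatest common divisor $1$ or $2$. The divisor is $1$ if the links are excellent. Take at least half of the groups with the same divisor, translate their sumsets, divide by this divisor, and apply Theorem \ref{lev}. The claim follows, as $R^{1/3}p/3>R^{1/4}L$.
\end{proof}

For even $j$, consider the default traversal of $v_0,\dots,v_j,w$. Its length changes by $O(DL)$ when $j$ increases by $2$. Near $j=\sqrt R$ the length is less than $k/10$, even after any change allowed by Claim \ref{tune}. Near $j=h$ it exceeds $2k$, because each source node adds $\Omega(L)$ and $\gamma\ll\kappa$. The same holds if we close the traversal into a cycle. We therefore have the following.
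\begin{equation}\label{hit}
\parbox{0.85\textwidth}{Every number between $k/2$ and $k$ lies between the two ends of the progression of attainable lengths, for four consecutive even values of $j$.}
\end{equation}

\subsection{When there are many mixed pairs}

Suppose that the first alternative of (b) holds. Each mixed pair gives a run $I$ and a target $(J,J')$ with runs of different colors. In at least half of these cases the good link is on the same side. The pairing argument gives a network with at least $\kappa R^2$ edges. Apply Claim \ref{clean}, and traverse the cycle $v_0,\dots,v_j,w,v_0$.

The runs of a source have the same color, and those of a target have different colors. Hence the two default contributions have an odd sum. Increasing $j$ by $2$ thus changes the length by a fixed odd residue modulo $4$. By \eqref{hit}, one of our cycles has length exactly $k$.

\subsection{When there are few mixed pairs}

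Now suppose that the second alternative of (b) holds. Two cells are \emph{joined} if there are at least three chords between them. If $K$ and $K'$ are not joined, every active run inside $K$ misses $K'$. Thus only $O(\alpha M^2)$ pairs are not joined.

Put $\lambda=B/(\alpha M)$. A \emph{base cell} is a cell that is joined to at least $0.9M$ cells and meets at most $\lambda$ chords, where meeting at a midpoint also counts. All but $O(\alpha M)$ cells are base cells, so any two of them are joined to many common base cells. By averaging, we can choose a base cell $K^*$ whose two neighbors along $y$ are base cells, and such that the runs missing $K^*$ contain at most $2\alpha B$ vertices.

The \emph{load} of a subgraph is the number of chords that meet it and have an end in a base cell. A \emph{piece} is a subpath of $X$ or $Y$ with length $O(TB/M)$ and load $O(\lambda)$ that meets $O(1)$ cells. Chords and base cells are pieces.

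\begin{lem}\label{odd}
There is a non-bipartite $2$-connected graph $Z\subset X\cup Y$ that contains $K^*$ and is covered by $O(M^{1/3})$ pieces.
\end{lem}

\begin{proof}
Take $K^*$, its two neighbors, and a further base cell joined to both neighbors, with two disjoint chords for each of the two connections. No vertex of this graph separates the ends of $K^*$. Hence $K^*$ lies in a $2$-connected subgraph $Z_0$.

A vertex $v$ has \emph{cost} at most $h$ if there are $h$ pieces in whose union $v$ remains connected to $Z_0$ after the deletion of any other single vertex. We call $v$ \emph{anchored} if its cost is at most $M^{1/3}$. By Menger's theorem, an anchored vertex lies in a $2$-connected graph $Z_v\supset Z_0$ covered by $O(M^{1/3})$ pieces.

Suppose that the lemma is false. If a piece $P$ connects distinct anchored vertices $u$ and $v$, then $Z_u\cup Z_v\cup P$ is $2$-connected, and so it is bipartite. Extending a fixed coloring of $Z_0$ to each $Z_v$, we obtain a function $\chi$ on the anchored vertices such that
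\begin{equation}\label{parity}
\chi(u)+\chi(v)\equiv|E(P)|\pmod2
\end{equation}
for every such piece. We will show that almost all of $Y$ is anchored.

\medskip\noindent{\bf Anchoring a vertex.}
For any base cell $K$, there are $O(1)$ pieces that connect it to $K^*$ after the deletion of any vertex outside $K$. To see this, take two further base cells joined to both, and two disjoint chords for each connection.

Let $v\in Y$. Suppose that on each side of $v$ there is a subpath of $Y$ starting next to $v$, of length $O(TB/M)$, with one of these properties:
\begin{itemize}
\item its load is at least $3\lambda$;
\item it contains a base cell;
\item it contains a vertex of cost at most $h$, or is joined to such vertices by two disjoint chords.
\end{itemize}
Then $v$ has cost at most $4h+O(1)$. In the first case, truncate the subpath as soon as its load reaches $3\lambda$. It then meets three disjoint chords with ends in three different base cells. If the first case does not apply, the subpath is already a piece. Any deleted vertex misses one of the two sides, and on that side it leaves one of the connections intact.

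\medskip\noindent{\bf Anchoring the cells.}
Every cell whose two neighbors are base cells has vertices of cost $O(1)$. Let $U$ be the set of the remaining cells, so $|U|\le\sqrt\alpha M$. By \eqref{parity}, $\chi+\tau$ is constant on each cell outside $U$, and $\chi$ agrees at the ends of chords between such cells. Thus (c) applies. The rule above now anchors every cell of $U$, except the two end cells and the neighbors of the exceptional cells of (c). At most $2+|U|/500$ cells remain.

After $\log_{500}M+O(1)$ repetitions only the end cells remain, and all costs so far are $O(M^{1/4})$. At each end of $Y$, remove the shortest segment of load at least $3\lambda$ within the end cell, or the whole end cell if there is no such segment. The removed segments are pieces. Let $Y^\circ$ be the remaining path. By the same rule, all its vertices have cost $O(M^{1/4})$.

A subpath of $X$ whose interior avoids $Y^\circ$ contains $O(B/M)$ vertices of $\beta$. By Claim \ref{geometry}(1), it is a piece. Now \eqref{parity} shows that $\chi+\tau$ is constant on $Y^\circ$, and that $\chi+\sigma$ is constant on $X\cap Y^\circ$. Hence $\sigma+\tau$ has a constant value $d$ on $X\cap Y^\circ$. In case (II), this set meets both $\beta$ and $\beta'$ by Claim \ref{geometry}, a contradiction.

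\medskip\noindent{\bf The ends of the span.}
We are left with case (I). Let $S$ consist of the vertices of $\beta\setminus Y^\circ$ that can be separated from $Y^\circ$ in $X\cup Y$ by deleting one other vertex. Let $X^\circ$ be the subpath of $X$ between its first and last vertices in $Y^\circ$. All its vertices have cost $O(M^{1/4})$, and none is in $S$.

If $v\in\beta\setminus S$ lies outside $X^\circ\cup Y^\circ$, Menger's theorem gives two paths from $v$ to this set that share only $v$. They are covered by the four end pieces of $X$ and $Y$. So every $v\in\beta\setminus S$ is anchored. Applying \eqref{parity} to the paths from $v$ to $Y^\circ$ along $x$ and along $y$, we get $\sigma(v)+\tau(v)=d$.

By (I), the set $S$ is nonempty. A vertex separating $v\in S$ from $Y^\circ$ lies on the path from $v$ to $Y^\circ$ along $x$, and also on the one along $y$. It therefore separates everything beyond $v$ on both spans as well. Thus $S$ consists of initial and final segments of the four classes, contrary to (d).
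\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to find the cycle under the second alternative of (b). Take $Z$ from Lemma \ref{odd}. It has $O(TBM^{-2/3})<k/4$ vertices, meets $O(M^{1/3})$ cells, and has load $O(BM^{-2/3}/\alpha)$.

Call an active run \emph{attached} if a chord that is not aligned goes from it to $K^*$, and fix one such chord. By (a) and the choice of $K^*$, the other active runs contain $O(\alpha B)$ vertices. Hence at least $B/2$ chords lie in excellent links between attached runs whose first run is inside a base cell. There are at least $\delta R^2/2$ such links. Using the pairing argument on both sides, we get a network of plain nodes with at least $2\kappa R^2$ edges, all of whose links are of this kind.

Delete the nodes whose zones meet $Z$. Delete the edges with a link of which more than an $\eta/4$ fraction meets $Z$. This removes only $O_\kappa(M^{-2/3}R^2)$ edges. Discard the chords of the remaining links that meet $Z$. At each node, mark the midpoints of the two fixed chords to $K^*$. Now apply Claim \ref{clean}, and take $w$ and the path \eqref{track}.

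Traverse $v_0,\dots,v_j,w$, starting and ending at the fixed chords of the first run of $v_0$ and the second run of $w$. Follow these two chords until they first meet $Z$. We get a path between two distinct vertices $z,z'$ of $Z$, with no other vertex in $Z$. The vertices $z,z'$ do not depend on $j$ or on the other chords. Neither does the parity of the length, since all the nodes are plain.

As $Z$ is $2$-connected and not bipartite, it has paths of both parities from $z$ to $z'$. Choose one that closes an odd cycle, and let $\ell<k/4$ be its length. By Claim \ref{tune} and \eqref{hit}, we can make the length of the traversal, including its two end chords, exactly $k-\ell$. This gives a cycle of length $k$.

We have shown that $H(n,k)\ge b(n)$, and Proposition \ref{upper} completes the proof.
\end{proof}

\section{Open problems and concluding remarks}

The value of $k_0$ given by our proof is very large, and the method says nothing about short cycles such as the pentagon.

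\begin{question}
Is $H(n,k)=b(n)$ for every odd $k\ge5$ and all sufficiently large $n$?
\end{question}

Some lower bound on $n$ is necessary. Let $k>n/2+1$. If two paths have the same set of first $n-k+1$ vertices and the same next vertex, then this vertex cuts their union into parts that are too small to contain a $k$-cycle. Thus $H(n,k)\le n\binom n{k-1}$, which is exponentially smaller than $b(n)$ when $k\ge(1/2+c)n$ for a fixed $c>0$.

\begin{question}
Can the condition $n\ge k^6$ in Theorem \ref{main} be replaced by $n\ge(2+o(1))k$?
\end{question}

Our cycles change between the two paths many times. For $k$-neighbor separated permutations, all but one edge of the cycle must come from the same path. Theorem \ref{main} therefore does not settle the conjecture of \cite{neighbor} on the number of such permutations.

\end{document}
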